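\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thml}{Theorem}
\renewcommand{\thethml}{\Alph{thml}}
\newtheorem{corl}[thml]{Corollary}
\newtheorem{condl}{Condition}
\newtheorem*{MNConj}{McKay--Navarro Conjecture}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Uch}{\operatorname{Uch}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
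\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\norm}{\mathrm{N}}
\newcommand{\cent}{\mathrm{C}}
\newcommand{\zent}{\mathrm{Z}}
\newcommand{\galh}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qab}{\mathbb{Q}^{\mathrm{ab}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\type}[1]{\mathsf{#1}}
\newcommand{\alt}{\mathfrak{A}}
\newcommand{\sym}{\mathfrak{S}}

\begin{document}

\title[McKay--Navarro for the prime 2]{A short proof of the inductive McKay--Navarro conditions for the prime 2}
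\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ruhstorfer and Schaeffer Fry settled the McKay--Navarro conjecture for the prime $2$ by verifying the inductive conditions for the last open families of simple groups. We give a shorter proof of their theorem. The extension part of the conditions is derived from a general criterion, proved by transfer and a congruence for traces, so that no character extensions have to be constructed in individual groups.

\medskip
\noindent\textit{Mathematics Subject Classification:} 20C15, 20C33
\end{abstract}

\maketitle

For a finite group $G$ and a prime $\ell$, let $\Irr_{\ell'}(G)$ be the set of irreducible characters of degree prime to $\ell$. The McKay conjecture says that this set has the same size for $G$ as for a Sylow $\ell$-normalizer. After its reduction to simple groups by Isaacs--Malle--Navarro \cite{IMN}, it was proved by Malle--Sp\"ath \cite{MS16} for $\ell=2$ and by Cabanes--Sp\"ath \cite{CS26} in general.

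Navarro \cite{Nav04} proposed a refinement that takes character values into account. Let $\galh_\ell$ consist of the elements of $\operatorname{Gal}(\Qab/\Q)$ that act on the roots of unity of order prime to $\ell$ as a power of the map $\zeta\mapsto\zeta^\ell$.

\begin{MNConj}[Navarro 2004]
If $G$ is a finite group and $P\in\Syl_\ell(G)$, then $\Irr_{\ell'}(G)$ and $\Irr_{\ell'}(\norm_G(P))$ are isomorphic $\galh_\ell$-sets.
\end{MNConj}

Navarro--Sp\"ath--Vallejo \cite{NSV} showed that it is enough to verify certain \emph{inductive McKay--Navarro conditions} for the nonabelian simple groups. These ask for an equivariant bijection and for a compatibility of projective representations, called the extension condition. For $\ell=2$, the groups of Lie type in characteristic $2$ were treated by Ruhstorfer \cite{Ruh21} and Johansson \cite{Joh22}, and several families in odd characteristic in \cite{SF22,RSF22,JohTh}. Ruhstorfer and Schaeffer Fry \cite{RSF25} then dealt with all remaining groups. Our purpose is to give a simpler proof of their result.

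\begin{thml}[Ruhstorfer--Schaeffer Fry]\label{thm:main}
For $\ell=2$ and $q$ an odd prime power, the following simple groups satisfy the inductive McKay--Navarro conditions:
\begin{enumerate}
\item the sporadic groups, and the groups of Lie type over $\F_q$ whose Schur multiplier is exceptional;
\item $\alt_n$ for $n\geq5$;
\item $\type{D}_n(q)$, ${}^2\type{D}_n(q)$ $(n\geq4)$, $\type{A}_n(q)$, ${}^2\type{A}_n(q)$ $(n\geq2)$, $\type{E}_6(q)$ and ${}^2\type{E}_6(q)$.
\end{enumerate}
\end{thml}

\begin{corl}[Ruhstorfer--Schaeffer Fry]\label{cor:main}
Every finite group satisfies the McKay--Navarro conjecture for $\ell=2$.
\end{corl}

The corollary combines Theorem \ref{thm:main} with \cite[Theorem A]{NSV} and the earlier verifications just listed. The main simplification in our proof of Theorem \ref{thm:main} is the following criterion, which uses no Lie theory. Here $\mathfrak p$ is a maximal ideal containing $2$ in the ring of integers of $\Qab$.

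\begin{thml}\label{thm:criterion}
Let $G$ be quasisimple, $P\in\Syl_2(G)$ and $\Gamma=\Aut(G)_P$, and let $M\geq\norm_G(P)$ be a $\Gamma$-stable subgroup of $G$. Suppose that $\chi\in\Irr_{2'}(G)$ and $\psi\in\Irr_{2'}(M)$ lie over the same character of $\zent(G)$ and have the same stabilizer in $\Gamma\times\galh_2$. Then $(\chi,\psi)$ satisfies the extension condition in each of the following cases:
\begin{enumerate}[label=\rm(\alph*)]
\item $\Out(G)$ is a $2$-group;
\item $\chi$ is $\galh_2$-invariant;
\item $\cent_G(P)$ is abelian, $\norm_G(P)=P\cent_G(P)$, the group $\Gamma/\cent_\Gamma(P)$ is a $2$-group, and $\chi(k)\equiv\psi(k)\pmod{\mathfrak p}$ for all $k\in\cent_G(P)$.
\end{enumerate}
\end{thml}

Some comments on the two proofs are in order. The argument in \cite{RSF25} follows the Galois action through the construction of the McKay bijections in \cite{MS16,CS17}. It uses equivariant extension maps for torus normalizers, a separate analysis for $q\equiv3\pmod4$, a second bijection for a regular embedding, and explicit extensions to field and graph automorphisms. None of these steps occurs here. In type $\type E_6$, and in type $\type A_{n-1}$ with $n$ not a power of $2$, we take $M$ to be a Levi subgroup and write down a bijection by Lusztig induction. In all other cases we need only the existence of an automorphism-equivariant McKay bijection (Theorem \ref{thm:MSR}), a statement with no Galois content. As in \cite{RSF25}, we rely on Nath's theorem for alternating groups and on known character tables for finitely many groups. No result of \cite{RSF25} is used.

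Several ideas are borrowed. Normalizing extensions by determinants is classical. It is used in \cite[Section 6]{RSF25} and \cite[Section 3]{RSF-IN}, where the local side requires a suitable supplement to $M$. We avoid this by the transfer argument familiar from Gasch\"utz's theorem. Case (b) of Theorem \ref{thm:criterion} is an instance of Sah's lemma in group cohomology, and case (c) is modelled on the isomorphic blocks of Alperin and Dade \cite{Alp76,Dad77}. The link between rationality and the parity of lengths in relative Weyl groups comes from \cite{SF19,SF22,RSF25}. For earlier descriptions of the odd-degree characters in types $\type A$ and $\type E_6$, see \cite{NT16,GKNT,Mal19,SF22}; in particular, \cite{GKNT} contains a Galois-equivariant McKay bijection for the general linear and unitary groups.

Section \ref{sec:iMN} states the inductive conditions, and Section \ref{sec:spor} gives the bijections for Theorem \ref{thm:main}(1) and (2). After the preliminaries in Section \ref{sec:prelim}, we prove a rationality statement in Section \ref{sec:rat} and obtain the remaining bijections in Section \ref{sec:bij}. Theorems \ref{thm:criterion} and \ref{thm:main} are proved in Section \ref{sec:ext}.

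\section{The Inductive McKay--Navarro Conditions}\label{sec:iMN}

From now on $\ell=2$ and $\galh:=\galh_2$. Let $\sigma_0\in\galh$ square the roots of unity of odd order and fix those of $2$-power order. The ideal $\mathfrak p$ is $\galh$-stable, and congruences of algebraic integers are taken modulo $\mathfrak p$. Subscripts denote stabilizers. For a quasisimple group $G$ we fix $P\in\Syl_2(G)$ and put $N:=\norm_G(P)$ and $\Gamma:=\Aut(G)_P$.

\begin{condl}\label{cond}
For some $\Gamma$-stable subgroup $M$ with $N\leq M<G$, there is a $\Gamma\times\galh$-equivariant bijection $\Omega\colon\Irr_{2'}(G)\to\Irr_{2'}(M)$ that preserves the underlying characters of $\zent(G)$.
\end{condl}

Given such an $M$, and $\chi\in\Irr_{2'}(G)$ with $\galh$-orbit $\chi^\galh$, put $A:=G\rtimes\Gamma_{\chi^\galh}$ and $H:=M\rtimes\Gamma_{\chi^\galh}$. By \cite[Corollary 1.2]{NSV}, there is a projective representation $\cP$ of $A_\chi$ over $\Qab$, associated with $\chi$, whose factor set consists of roots of unity. Its matrices have finite order. For $a=(h_0,\sigma)\in(H\times\galh)_\chi$ put $\cP^a(h):=\cP(h_0hh_0^{-1})^\sigma$. There is a unique function $\mu_a$ on $A_\chi/G$ with $\mu_a(1)=1$ such that $\cP^a$ is similar to $\mu_a\cP$ \cite[Lemma 1.4]{NSV}.

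\begin{definition}[{\cite[Definition 1.5]{NSV}}]\label{def:ext}
Let $\psi\in\Irr_{2'}(M)$. The pair $(\chi,\psi)$ satisfies the \emph{extension condition}, written $(A,G,\chi)_\galh\geqslant_c(H,M,\psi)_\galh$, if:
\begin{enumerate}[label=(\roman*)]
\item $A=GH$, $G\cap H=M$ and $\cent_A(G)\leq H$;
\item $(H\times\galh)_\chi=(H\times\galh)_\psi$;
\item there are projective representations $\cP$ of $A_\chi$ and $\cP'$ of $H_\chi$ as above, associated with $\chi$ and $\psi$, whose factor sets agree on $H_\chi$ and which take the same scalar values on $\cent_A(G)$;
\item their functions $\mu_a$ and $\mu_a'$ agree on $H_\chi$ for all $a\in(H\times\galh)_\chi$.
\end{enumerate}
\end{definition}

A simple group satisfies the inductive McKay--Navarro conditions if its universal covering group satisfies Condition \ref{cond} in such a way that every pair $(\chi,\Omega(\chi))$ satisfies the extension condition \cite[Definition 3.1]{NSV}.

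We use the ordinary McKay conjecture in the following form. It is contained in \cite[Corollary C and the remark after Conjecture A]{Ros23}, which rests on \cite{MS16}.

\begin{theorem}[Malle--Sp\"ath, Rossi]\label{thm:MSR}
There is a $\Gamma$-equivariant bijection $\Irr_{2'}(G)\to\Irr_{2'}(N)$ that preserves the underlying characters of $\zent(G)$.
\end{theorem}

Recall that $\Irr_{2'}(N)=\Irr(N/P')$, and that $P\cap\zent(G)\leq P'$ because $G$ is perfect. A character of odd degree of $G$ or $M$ has a linear constituent on $P$, so if it is irreducible it is trivial on $P\cap\zent(G)$. Hence Condition \ref{cond} may be checked on $G/(P\cap\zent(G))$.

\section{Alternating Groups, Sporadic Groups, and Exceptional Multipliers}\label{sec:spor}

The groups in odd characteristic with an exceptional multiplier are $\operatorname{PSL}_2(9)\cong\alt_6$, $\PSU_4(3)$, $\Omega_7(3)$ and $\type G_2(3)$. Let $S$ be one of these, or $\alt_5$, $\alt_7$, or a sporadic group. Let $G$ be its $2'$-covering group, so that $Z:=\zent(G)$ has exponent dividing $3$. If $\Out(S)\neq1$, let $\tau\in\Gamma$ be a $2$-element whose image in $\Out(S)$ has order $2$. For $\alt_6$ and $\PSU_4(3)$ we take the class called $2_1$ in the Atlas; otherwise there is only one. The automorphism $\tau$ inverts $Z$.

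We take the following facts from the character tables in \cite{Atlas}. They are quoted as tabulated data, and no new machine computation was made for this note.
\begin{enumerate}[label=(T\arabic*)]
\item Every element of $\galh$ that fixes $\sqrt{-3}$ acts trivially on $\Irr_{2'}(G)$.
\item If $S\in\{\alt_5,J_1,J_2,J_3,Suz,HN\}$, then $\sigma_0$ fixes exactly half of $\Irr_{2'}(S)$. Otherwise it fixes all of $\Irr_{2'}(S)$.
\item If $S\in\{\alt_5,\alt_6,\alt_7,\PSU_4(3),\Omega_7(3),M_{22},J_2,J_3,Suz,HN,Fi_{22},Fi_{24}'\}$, then $\sigma_0$ acts on $\Irr_{2'}(G)$ as $\tau$ does.
\item If $S\in\{McL,O'N,\type G_2(3)\}$, then eight members of $\Irr_{2'}(G)$ lie over each character of $Z$, and $\tau\sigma_0$ fixes exactly four of these eight.
\end{enumerate}

On the local side we have
\begin{equation}\label{eq:local}
N/P'\cong Z\times V\times J,
\end{equation}
where $V$ is an elementary abelian $2$-group, $J=\alt_4$ for $S\in\{\alt_5,J_2,J_3,Suz,HN\}$, $J=N=2^3{:}7{:}3$ for $J_1$, and $J=1$ otherwise. Modulo $Z$, this is \cite[Table 1]{Wil98} for the sporadic groups, and it is clear for $\alt_5,\alt_6,\alt_7$. The groups $\PSU_4(3)$, $\Omega_7(3)$ and $\type G_2(3)$ have self-normalizing Sylow $2$-subgroups \cite{Kon05}. By the inclusions of odd index $\PSU_4(3)<McL$, $\operatorname{Sp}_6(2)<\Omega_7(3)$ and $\type G_2(2)<\type G_2(3)$, the first is that of $McL$, and the other two are generated by involutions. The factor $Z$ splits off trivially when $J=1$. For $J_3$ and $Suz$ it splits off because $N/Z$ lies in the involution centralizer $2^{1+4}.\alt_5$, respectively $2^{1+6}.\PSU_4(2)$, a perfect group with multiplier of order prime to $3$. Finally, if $J=\alt_4$, then $\Aut(S)$ has self-normalizing Sylow $2$-subgroups (see \cite[proof of Proposition 4.1]{SFT18} for the sporadic groups), so $\tau$ inverts $N/PZ$.

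\begin{proposition}\label{prop:spor}
The universal covering groups of the groups in Theorem \ref{thm:main}{\rm(1)} and {\rm(2)} satisfy Condition \ref{cond} with $M=N$.
\end{proposition}

\begin{proof}
Let $\Omega$ be the bijection of Theorem \ref{thm:MSR}. For $n\geq8$, Nath \cite{Nat09} proved that $\galh$ acts trivially on $\Irr_{2'}(\alt_n)$ and that $\alt_n$ satisfies the McKay--Navarro conjecture. So $\galh$ acts trivially on both sides, and $\Omega$ is as required.

Now let $S$ and $G$ be as above. As $\galh$ fixes $\sqrt{-7}$, the analogue of (T1) holds for $N$ by \eqref{eq:local}. Thus only $\sigma_0$ has to be considered.

If $S=J_1$, then $\Out(S)=1$ and $\sigma_0$ fixes four of the eight characters on each side, which suffices. If $S\neq J_1$ appears in neither (T3) nor (T4), then $Z=J=1$ and $\sigma_0$ acts trivially on both sides.

Let $S$ be as in (T3). Then $\tau$ inverts $N/P$, so it preserves the factors in \eqref{eq:local} and acts as $\sigma_0$ on $\Irr(Z\times J)$. By (T2) and the $\tau$-equivariance of $\Omega$, it fixes all of $\Irr(V\times J)$ if $J=1$, and half of it if $J=\alt_4$. In both cases it must act trivially on $\Irr(V)$. So $\tau$ acts as $\sigma_0$ on both sides, and $\Omega$ commutes with $\sigma_0$.

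Let $S$ be as in (T4). By (T2) and Theorem \ref{thm:MSR}, $\tau$ fixes four of the eight characters of $V$. So (T4) also holds with $N$ in place of $G$. Over $1_Z$, where $\sigma_0$ acts trivially, we keep $\Omega$. Over one faithful character of $Z$ we choose any $\tau\sigma_0$-equivariant bijection, and we transport it to the other by $\tau$.
\end{proof}

\section{Notation and Preliminaries}\label{sec:prelim}

\subsection{Groups of Lie Type}
The universal covering groups still to be considered have the form $G=\bG^F$. Here $\bG$ is simple and simply connected in odd characteristic $p$, and $F$ is a Frobenius endomorphism for an $\F_q$-structure, inducing a graph symmetry of order at most $2$. We write $(\bG^*,F)$ for the dual group, and use the corresponding italic letter for the fixed points of an $F$-stable group. As usual, $\GL^\epsilon_n(q)$ is the general linear or unitary group according as $\epsilon=1$ or $\epsilon=-1$. We distinguish two cases.
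\begin{itemize}
\item \emph{Case} I: type $\type D_n$ with $n\geq4$, or type $\type A_{n-1}$ with $n\geq4$ a power of $2$.
\item \emph{Case} II: type $\type E_6$, or type $\type A_{n-1}$ with $n$ not a power of $2$.
\end{itemize}
By Kondrat'ev \cite{Kon05},
\begin{equation}\label{eq:Kon}
N=P\ \text{ in Case I},\qquad N=P\cent_G(P)\ \text{ in Case II}.
\end{equation}
(He works in $G/\zent(G)$; the statements lift to $G$ by coprime action.)

\subsection{Lusztig Induction}
We need some standard facts about a connected reductive group $(\bH,F)$ over $\F_q$ and an $F$-stable Levi subgroup $\bK$. For (L1)--(L4), see \cite[Chapters 9--13]{DM91} and \cite[Chapters 2 and 3]{GM20}.
\begin{enumerate}[label=(L\arabic*)]
\item The degrees in the rational series $\cE(H,s)$ are divisible by $|H^*:\cent_{H^*}(s)|_{p'}$.
\item There is an isomorphism $z\mapsto\hat z$ from $\zent(\bH^*)^F$ onto the group $\Lambda(\bH)$ of linear characters of $H$ of $p'$-order, compatible with restriction to $K$. The Deligne--Lusztig characters satisfy $\hat zR_{\bS}^{\bH}(s)=R_{\bS}^{\bH}(sz)$.
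\item Lusztig induction $R_\bK^\bH$ commutes with Galois automorphisms and with bijective endomorphisms commuting with $F$, and it preserves characters of $\zent(\bH)^F$. (It is independent of the parabolic subgroup, as $q>2$ \cite{BM11}.) If $\cent_{\bH^*}(s)=\bK^*$, then $\upsilon\mapsto\pm R_\bK^\bH(\hat s\upsilon)$ is a bijection $\cE(K,1)\to\cE(H,s)$ that multiplies degrees by $|H:K|_{p'}$.
\item We have $\St_H\cdot R_\bK^\bH(\theta)=\pm\Ind_K^H(\St_K\cdot\theta)$. The values of a Steinberg character at semisimple elements are powers of $p$, up to sign.
\item If $\zent(\bH)$ is connected and $(\bH,F)$ has classical type, then the members of $\cE(H,s)$ are determined by their multiplicities in the $R_\bS^\bH(s)$. This follows by Jordan decomposition from the unipotent case \cite[Proposition 6.3]{DM90}.
\end{enumerate}
We write $\Uch_{2'}(K)$ for the set of unipotent characters of $K$ of odd degree.

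\section{Odd-Degree Characters and Rationality}\label{sec:rat}

Throughout this section we are in Case I. We show that all irreducible characters of odd degree of $N=P$ and of $G$ are rational.

\subsection{The Local Side}

\begin{lemma}\label{lem:elab}
The group $P/P'$ is elementary abelian.
\end{lemma}

\begin{proof}
We use the Sylow $2$-subgroups described in \cite{CF64}. Recall that a Sylow $2$-subgroup $\Sigma$ of $\sym_m$ is generated by involutions. If $m$ is a power of $2$, then $\Sigma$ has a regular elementary abelian subgroup, so any two points are interchanged by an element of $\Sigma$.

In type $\type A$ put $m=n/2$ and let $Q\in\Syl_2(\GL_2^\epsilon(q))$. Then $P=\{(x_i)\in Q^m\mid\prod\det x_i=1\}\rtimes\Sigma$. This group is generated by the involutions in $\Sigma$, by $m$ generalized quaternion groups, and by the elements with entries $x,x^{-1}$ in two places and $1$ elsewhere. Each of these generators is conjugate in $P$ to its inverse, which gives the claim.

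In type $\type D$, since $\zent(G)\leq P'$, it suffices to show that a Sylow $2$-subgroup of $\Omega:=\Omega^\pm_{2n}(q)$ is generated by involutions. Write the natural module as an orthogonal sum of planes $V_1,\dots,V_n$, of which the first $m\in\{n-1,n\}$ have orthonormal bases, with $m$ as large as possible. A Sylow $2$-subgroup of $\operatorname{O}_{2n}^\pm(q)$ is $R\rtimes\Sigma$, where $R=\prod D_i$ with $D_i\in\Syl_2(\operatorname{O}(V_i))$, and $\Sigma$ permutes the orthonormal bases. Interchanging two of these bases is a product of two reflections of equal spinor norm, so $\Sigma\leq\Omega$.

Each $D_i$ is generated by reflections, and both spinor norms occur among them. Let $R_0\lhd R$ be generated by the involutions $rr'$, where $r\in D_i$ and $r'\in D_j$ are reflections of equal spinor norm and $i\neq j$. Modulo $R_0$, reflections of equal spinor norm coincide, and the two resulting generators commute. So $|R:R_0|\leq4=|R:R\cap\Omega|$. Hence $R_0=R\cap\Omega$, and $R_0\Sigma$ is a Sylow $2$-subgroup of $\Omega$.
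\end{proof}

\subsection{The Principal Series}
Let $\bT$ be a maximally split torus of $\bG$, and let $B=UT$ be a Borel subgroup of $G$ with unipotent radical $U$. Let $\bW$ be the Weyl group of $\bG$, with length function $l$, and $W:=\bW^F$. The next lemma is due to Malle--Sp\"ath \cite[Theorem 7.7 and Lemma 7.9]{MS16} and Malle \cite[Theorem 3.3]{Mal19}. We include a short proof.

\begin{lemma}\label{lem:principal}
Each $\chi\in\Irr_{2'}(G)$ occurs with odd multiplicity in $\Ind_B^G(\lambda)$ for some $\lambda\in\Irr(T)$ whose $W$-orbit has odd length.
\end{lemma}

\begin{proof}
Let $T_2\in\Syl_2(T)$, let $\zeta$ generate the Sylow $2$-subgroup of $\F_{q^2}^\times$, and let $\alpha\mapsto\alpha'$ be the symmetry of the roots given by $F$. For each root $\beta$ we have $\beta^\vee(\zeta)(\beta')^\vee(\zeta^q)\in T_2$. If $\alpha\neq\alpha'$, these two roots are orthogonal, and for $\beta=\alpha$ the root $\alpha$ takes the value $\zeta^2\neq1$ on this element. If $\alpha=\alpha'$, choose $\beta$ with $\langle\alpha,\beta^\vee\rangle=1$ to get the value $\zeta^{q+1}\neq1$. So no root is trivial on $T_2$, and $\cent_U(T_2)=1$.

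By the Glauberman correspondence \cite[Theorem 13.1]{Isa}, $1_U$ is the only $T_2$-invariant irreducible character of $U$. Hence the multiplicity $[\chi_U,1_U]$ is congruent to $\chi(1)$ modulo $2$, and so is odd. Thus $\chi$ occurs in some $\Ind_B^G(\lambda)$, and by Harish-Chandra theory $[\chi_U,1_U]=|W:W_\lambda|\,[\chi,\Ind_B^G(\lambda)]$.
\end{proof}

Let $s\in T^*$ correspond to such a $\lambda$, and let $\Phi_s$ be the set of roots whose duals are trivial on $s$. Then $\bW_s=\bW(\Phi_s)\rtimes\bC$, where $\bC$ is the stabilizer in $\bW_s$ of the set of positive roots in $\Phi_s$. Both factors are $F$-stable, so $W_\lambda=\bW(\Phi_s)^F\rtimes\bC^F$.

\begin{lemma}\label{lem:even}
We have $s^2=1$. Every $c\in\bC$ has even length and satisfies $c^2=1$.
\end{lemma}

\begin{proof}
We may assume $s\neq1$. In type $\type A$, write $s=(x_1,\dots,x_n)$ modulo scalars. Since $W$ is $\sym_n$ or $\sym_2\wr\sym_{n/2}$, a Sylow $2$-subgroup of $\sym_n$ fixes $s$. An element of it interchanging $i$ and $j$ multiplies $(x_1,\dots,x_n)$ by $x_j/x_i=x_i/x_j$. So we may take all $x_i=\pm1$, and each sign occurs $n/2$ times. Then $\bC$ is generated by the order-preserving interchange of the two sets of indices. This is a product of $n/2$ disjoint transpositions, and $n/2$ is even.

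In type $\type D$, write $s=\pm(x_1,\dots,x_n)$ in the usual coordinates on a maximal torus of $\operatorname{SO}_{2n}$. The even sign changes form a normal $2$-subgroup of $W$, so they fix $s$. Inverting two coordinates leaves a third unchanged, and hence all $x_i=\pm1$. Let $I$ and $I'$ be the two resulting sets of indices. Then $\bC$ is generated by the sign change at $\max I$ and $\max I'$ and, if $|I|=|I'|=k$, the order-preserving interchange of $I$ and $I'$. These are commuting involutions, and the first has even length. If the second is present, the $W$-orbit of $s$ has length $\binom{2k-1}{k}$. This is odd only if $k$ is a power of $2$. As $k\geq2$, the second involution also has even length.
\end{proof}

\subsection{The Global Side}

\begin{proposition}\label{prop:rational}
Every $\chi\in\Irr_{2'}(G)$ is rational-valued.
\end{proposition}

\begin{proof}
Let $\lambda$ and $s$ be as above, and let $\bG\leq\wt\bG$ be a regular embedding, with maximal torus $\wt\bT\geq\bT$. Let $\sigma$ be a Galois automorphism. It raises $|\wt G|$th roots of unity to some odd power $k$.

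Choose $\wt\chi\in\cE(\wt G,\wt s)$ over $\chi$, with $\wt s$ mapping to $s$. Since $s^2=1$, the element $z:=\wt s^{\,k-1}$ is central. Thus $R_\bS^{\wt\bG}(\wt s)^\sigma=R_\bS^{\wt\bG}(\wt s^{\,k})=\hat zR_\bS^{\wt\bG}(\wt s)$ for all $\bS$, and (L5) gives $\wt\chi^\sigma=\hat z\wt\chi$. Restricting to $G$, we get $\chi^\sigma=\chi^t$ for some $t\in\wt T$. It remains to prove that $\chi^t=\chi$.

Let $e_U\in\Q U$ be the idempotent of $1_U$. Each $W$-conjugate $\nu$ of $\lambda$ has values $\pm1$ and defines an idempotent $e_\nu\in\Q B$. For $w\in W$ let $\dot w\in G$ be its Tits representative, and put $a_w:=e_U\dot we_U$. Then $a_we_\nu=e_{w\nu}a_w$, and $a_wa_{w'}=a_{ww'}$ when the lengths add. We claim that
\begin{equation}\label{eq:square}
a_c^2e_\lambda=q^{-l(c)}e_\lambda\qquad\text{for all }c\in\bC^F.
\end{equation}
A simple reflection $r$ of $W$ belongs to a subgroup $G_r\cong\SL_2(q^{l(r)})$, in which $\dot r^2=-1$. The Bruhat decomposition of $G_r$ gives Yokonuma's relation
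\[
a_r^2=q^{-l(r)}\Big(\dot r^2e_U+a_r\sum_{h\in T\cap G_r}h\Big).
\]
If $\nu$ is nontrivial on $T\cap G_r$, then it restricts to the quadratic character of this group. So $a_r^2e_\nu=(\varepsilon q)^{-l(r)}e_\nu$, where $\varepsilon:=(-1)^{(q-1)/2}$. Now take a reduced expression $c=r_j\cdots r_1$ in $W$. As $c=c^{-1}$, we have $a_c^2=a_{r_1}\cdots a_{r_j}a_{r_j}\cdots a_{r_1}$. No positive root in $\Phi_s$ is made negative by $c$, so $r_{i-1}\cdots r_1\lambda$ is nontrivial on $T\cap G_{r_i}$ for every $i$. Cancelling from the middle gives $a_c^2e_\lambda=(\varepsilon q)^{-l(c)}e_\lambda$. This is \eqref{eq:square}, because $l(c)$ is even.

On a module affording $\chi$, the image of $e_\lambda$ has odd dimension, and $a_c$ acts on it with eigenvalues $\pm q^{-l(c)/2}$. Hence $\chi(a_ce_\lambda)$ is a nonzero rational number.

The algebra $e_\lambda\mathbb{C}Ge_\lambda$ is spanned by the $a_we_\lambda$ with $w\in W_\lambda$. Conjugation by $t$ multiplies $a_we_\lambda$ by $\omega(w):=\lambda(t\dot wt^{-1}\dot w^{-1})$, and $\omega$ is a linear character of $W_\lambda$. It is trivial on $\bW(\Phi_s)^F$, since this group fixes the preimages of $s$ in $\wt\bT^*$ and hence the extensions of $\lambda$ to $\wt T$. For $c\in\bC^F$ we have $a_ce_\lambda\in\Q G$, so
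\[
\omega(c)\chi(a_ce_\lambda)=\chi^t(a_ce_\lambda)=\chi(a_ce_\lambda)^\sigma=\chi(a_ce_\lambda)\neq0.
\]
Therefore $\omega=1$. So the irreducible characters $\chi^t$ and $\chi$ have the same nonzero restriction to $e_\lambda\mathbb{C}Ge_\lambda$, and they are equal.
\end{proof}

\section{Equivariant Bijections}\label{sec:bij}

In Case I, the group $\galh$ acts trivially on $\Irr_{2'}(N)$ and $\Irr_{2'}(G)$, by \eqref{eq:Kon}, Lemma \ref{lem:elab} and Proposition \ref{prop:rational}. So Theorem \ref{thm:MSR} gives the following.

\begin{proposition}\label{prop:caseI}
In Case {\rm I}, Condition \ref{cond} holds with $M=N$.
\end{proposition}

For the rest of this section we are in Case II. In type $\type A$, write $n=n_1+\dots+n_r$ as a sum of distinct powers of $2$, so that $r\geq2$. Let $\bL$ be the $F$-stable Levi subgroup with $L=G\cap\prod\GL^\epsilon_{n_i}(q)$. In type $\type E_6$, let $\bL$ be an $F$-stable Levi subgroup of type $\type D_5$. It is the centralizer of an involution of $G$, and $[\bL,\bL]\cong\Spin_{10}$ \cite[Sections 4.3 and 4.5]{GLS}. The dual Levi subgroup $\bL^*\leq\bG^*$ has the analogous description. By the order formulas, $|G:L|=|G^*:L^*|$ is odd. We choose $P\leq L$ and $P^*\in\Syl_2(L^*)$.

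\begin{lemma}\label{lem:cent}
We have $\cent_\bG(P)=\zent(\bL)$ and $\cent_{\bG^*}(P^*)=\zent(\bL^*)$.
\end{lemma}

\begin{proof}
In type $\type A$, let $P_i\in\Syl_2(\GL_{n_i}^\epsilon(q))$. It is absolutely irreducible on its natural module $V_i$, as it contains a tensor power of the dihedral group of order $8$. Since $r\geq2$, the group $P=G\cap\prod P_i$ projects onto each $P_i$. The $V_i$ have distinct dimensions, so Schur's lemma gives the first claim. If $g\in\GL_n(\overline\F_q)$ centralizes $\prod P_i$ modulo scalars, then it stabilizes each $V_i$. So $[g,P_i]$ consists of scalars that act trivially on $V_j$ for $j\neq i$. Hence $g$ centralizes $\prod P_i$, and the claim for $\bG^*=\PGL_n$ follows too.

In type $\type E_6$, the group $P$ contains the central involution of $\bL$, so $\cent_\bG(P)\leq\bL=\zent(\bL)[\bL,\bL]$. It also contains an extraspecial subgroup $2^{1+8}$ of $\Spin_9(q)\leq[\bL,\bL]^F$. This subgroup is irreducible on the faithful $16$-dimensional half-spin module of $[\bL,\bL]$, so Schur's lemma applies again. The same argument works in $\bG^*$.
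\end{proof}

Let $\mathcal K$ be the set of Levi subgroups of $\bG$ containing $\bL$. In type $\type E_6$ it is $\{\bL,\bG\}$. In type $\type A$ its members correspond to the set partitions of $\{n_1,\dots,n_r\}$, and the block sizes of each member are distinct and determine the partition. So the members of $\mathcal K$ are self-normalizing and have pairwise different root systems. The same holds for their duals, which are the Levi subgroups of $\bG^*$ containing $\bL^*$.

Every element of $\Gamma$ is induced by a bijective endomorphism of $\bG$ commuting with $F$ \cite[Theorem 2.5.1]{GLS}. This endomorphism stabilizes $\bL=\cent_\bG(\cent_\bG(P))$. Hence every $\bK\in\mathcal K$ is stable under $F$ and $\Gamma$. Likewise $N\leq L$ and $\norm_{G^*}(P^*)\leq L^*$.

\begin{lemma}\label{lem:unip}
For $\bK\in\mathcal K$, the group $\Gamma\times\galh$ acts trivially on $\Uch_{2'}(K)$, and $|\Uch_{2'}(K)|$ does not depend on $\bK$.
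\end{lemma}

\begin{proof}
In types $\type E_6$ and $\type D_5$, twisted or not, there are eight unipotent characters of odd degree, and their degrees are distinct \cite[Sections 13.8 and 13.9]{Car85}.

In type $\type A$, let $m_1,m_2,\dots$ be the block sizes of $\bK$. The unipotent characters of $K$ are rational and are labelled by $\Irr(\prod\sym_{m_j})$. They are fixed by $\Gamma$, since $\Gamma$ does not permute the simple factors of $\bK$ \cite[Theorem 4.5.11]{GM20}. The character labelled by $\varphi$ has degree $\pm f(\epsilon q)$ for some $f\in\mathbb Z[X]$ with $f(1)=\varphi(1)$, so its degree has the parity of $\varphi(1)$. By Macdonald \cite{Mac71}, $|\Irr_{2'}(\sym_m)|$ is the product of the powers of $2$ in the binary expansion of $m$. Thus $|\Uch_{2'}(K)|=n_1\cdots n_r$.
\end{proof}

\begin{proposition}\label{prop:caseII}
In Case {\rm II}, Condition \ref{cond} holds with $M=L$.
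\end{proposition}

\begin{proof}
By (L1) and Lemma \ref{lem:cent}, every member of $\Irr_{2'}(G)$ or $\Irr_{2'}(L)$ lies in the series of some $s\in\zent(\bL^*)^F$. Distinct such elements are not conjugate in $G^*$, by Burnside's fusion argument and $\norm_{G^*}(P^*)\leq L^*$. The group $\cent^\circ_{\bG^*}(s)\geq\bL^*$ is a Levi subgroup, hence self-normalizing, so $\cent_{\bG^*}(s)$ is connected.

Put $\lambda:=\hat s\in\Lambda(\bL)$, and let $\bK_\lambda\in\mathcal K$ be dual to $\cent_{\bG^*}(s)$. By (L2), $\bK_\lambda$ is the largest $\bK\in\mathcal K$ such that $\lambda$ extends to a member of $\Lambda(\bK)$, and this extension $\wt\lambda$ is unique. By (L2) and (L3),
\begin{align*}
\Irr_{2'}(G)&=\{\pm R_{\bK_\lambda}^\bG(\wt\lambda\upsilon)\mid\lambda\in\Lambda(\bL),\ \upsilon\in\Uch_{2'}(K_\lambda)\},\\
\Irr_{2'}(L)&=\{\lambda\upsilon\mid\lambda\in\Lambda(\bL),\ \upsilon\in\Uch_{2'}(L)\},
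\end{align*}
without repetitions. For each $\bK\in\mathcal K$ choose any bijection $f_\bK\colon\Uch_{2'}(K)\to\Uch_{2'}(L)$, and define
\begin{equation}\label{eq:Omega}
\Omega\big(\pm R_{\bK_\lambda}^\bG(\wt\lambda\upsilon)\big):=\lambda\, f_{\bK_\lambda}(\upsilon).
\end{equation}
Both characters lie over $\lambda_{\zent(G)}$. Let $b\in\Gamma\times\galh$. The description of $\bK_\lambda$ as a largest member shows that $\bK_{\lambda^b}=\bK_\lambda$, with extension $\wt\lambda^b$. So by (L3) and Lemma \ref{lem:unip}, $b$ acts on the labels of both sides by $(\lambda,\upsilon)\mapsto(\lambda^b,\upsilon)$. Hence $\Omega$ is equivariant.
\end{proof}

\section{Extensions and the Proof of Theorem \ref{thm:main}}\label{sec:ext}

Until Section \ref{sec:end}, let $G$, $M$, $\chi$ and $\psi$ be as in the first two sentences of Theorem \ref{thm:criterion}. Let $\UU=\UU_2\times\UU_{2'}$ be the group of all roots of unity, and write $\zeta=\zeta_2\zeta_{2'}$ accordingly.

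\subsection{A Central Extension}
We encode the extension condition in a single group. Write $\bar m$ for the automorphism $g\mapsto mgm^{-1}$ of $G$, and put $\Delta:=\overline M\,\Gamma$. Then $\Delta\cap\Inn(G)=\overline M$ and $\Delta/\overline M\cong\Out(G)$. Let $\cA:=(\Delta\times\galh)_\chi=(\Delta\times\galh)_\psi$, and let $X$ and $Y$ be representations over $\Qab$ affording $\chi$ and $\psi$.

Let $\cT$ be the group of triples $(\gamma,x,y)$, where $\gamma\in\Delta_\chi$ and $x,y$ are matrices over $\Qab$ with determinants in $\UU$ such that
\[
xX(g)x^{-1}=X(\gamma(g))\quad(g\in G),\qquad yY(m)y^{-1}=Y(\gamma(m))\quad(m\in M).
\]
Every $\gamma\in\Delta_\chi$ occurs, since $X$ and $Y$ extend to $G\rtimes\langle\gamma\rangle$ and $M\rtimes\langle\gamma\rangle$. By Schur's lemma, $x$ and $y$ have finite order and are determined by $\gamma$ up to factors in $\UU$. The \emph{inner} triples $(\bar m,\zeta X(m),\zeta Y(m))$, with $m\in M$ and $\zeta\in\UU$, form a normal subgroup. Let $E$ be the quotient. Since $\chi$ and $\psi$ lie over the same character of $\zent(G)$, the map $\zeta\mapsto(1,1,\zeta)$ gives a central extension
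\[
1\longrightarrow\UU\longrightarrow E\longrightarrow\Out(G)_\chi\longrightarrow1.
\]

For $b=(\beta,\sigma)\in\cA$, choose matrices $u,v$ over $\Qab$ such that $X(\beta(g))^\sigma=uX(g)u^{-1}$ and $Y(\beta(m))^\sigma=vY(m)v^{-1}$ for all $g$ and $m$. They are unique up to scalars, and
\[
(\gamma,x,y)^b:=(\beta^{-1}\gamma\beta,\ u^{-1}x^\sigma u,\ v^{-1}y^\sigma v)
\]
defines an action of $\cA$ on $\cT$ by automorphisms, which descends to $E$. On $\UU$ it is the Galois action. The subgroup $\overline M\leq\cA$ acts by conjugation with inner triples, hence trivially on $E$.

\begin{lemma}\label{lem:retract}
If there is an $\cA$-equivariant homomorphism $\rho\colon E\to\UU$ that is the identity on $\UU$, then $(\chi,\psi)$ satisfies the extension condition.
\end{lemma}

\begin{proof}
Parts (i) and (ii) of Definition \ref{def:ext} follow from $N\leq M$ and the hypothesis on stabilizers. Let $\cT_0$ be the kernel of $\rho$ in $\cT$. It is $\cA$-stable and contains the inner triples. Moreover, whenever $(\gamma,x,y)\in\cT$, there is exactly one $y'$ with $(\gamma,x,y')\in\cT_0$.

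Choose $\cP$ as in Section \ref{sec:iMN}, with $\cP_G=X$. For $h\in H_\chi$ define $\cP'(h)$ by $(\bar h,\cP(h),\cP'(h))\in\cT_0$. Since $\cT_0$ is a group containing the inner triples, in particular all $(1,\zeta,\zeta)$, we see that $\cP'_M=Y$, that $\cP'$ has the same factor set as $\cP$ on $H_\chi$, and that the scalars agree on $\cent_A(G)$. This is (iii).

Let $a=(h_0,\sigma)\in(H\times\galh)_\chi$. Applying $(\bar h_0,\sigma)\in\cA$ to the triple of $h_0hh_0^{-1}$ gives
\[
(\bar h,\ \mu_a(h)\cP(h),\ \mu_a'(h)\cP'(h))\in\cT_0.
\]
Hence $\mu_a(h)=\mu_a'(h)$, which is (iv).
\end{proof}

\subsection{Transfer}
Let $\pi\in\{2,2'\}$. Consider a group $E_1$ containing $\UU$ in its centre, with an action of $\cA$ extending that on $\UU$. By a \emph{$\pi$-retraction} of $E_1$ we mean an $\cA$-equivariant homomorphism $E_1\to\UU_\pi$ that sends each $\zeta\in\UU$ to $\zeta_\pi$. The product of a $2$-retraction and a $2'$-retraction of $E$ is a map $\rho$ as in Lemma \ref{lem:retract}.

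\begin{lemma}\label{lem:transfer}
Let $E_0\geq\UU$ be an $\cA$-stable subgroup of $E_1$ whose index $d$ is a $\pi'$-number. If $E_0$ has a $\pi$-retraction, then so does $E_1$.
\end{lemma}

\begin{proof}
Compose the transfer $E_1\to E_0/E_0'$ with the given retraction. The result is $\cA$-equivariant and sends $\zeta\in\UU$ to $\zeta_\pi^d$. Now take $d$th roots, which exist uniquely in $\UU_\pi$.
\end{proof}

\begin{proposition}\label{prop:2part}
The group $E$ always has a $2$-retraction.
\end{proposition}

\begin{proof}
Let $E_1$ be the group of pairs in $\Aut(G)_\chi\times E$ whose entries have the same image in $\Out(G)$. Let $E_0$ consist of the pairs with first entry in $\Delta_\chi$. Then $|E_1:E_0|=|G:M|$ is odd, and $E_0$ is naturally the quotient of $\cT$ by $\{(1,\zeta,\zeta)\mid\zeta\in\UU\}$. As $\chi(1)$ and $\psi(1)$ are odd,
\[
(\gamma,x,y)\longmapsto(\det y)_2^{1/\psi(1)}\,(\det x)_2^{-1/\chi(1)}
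\]
is a $2$-retraction of $E_0$. By Lemma \ref{lem:transfer}, $E_1$ has a $2$-retraction. It is trivial on the perfect group $\Inn(G)\times1$, so it factors through $E_1/(\Inn(G)\times1)=E$.
\end{proof}

\subsection{Traces Modulo $\mathfrak p$}

\begin{lemma}\label{lem:trace}
Let $K$ be a finite group with Sylow $2$-subgroup $P$. Suppose that $C:=\cent_K(P)$ is abelian and $\norm_K(P)=PC$. Let $X$ afford $\theta\in\Irr_{2'}(K)$. Consider the group of matrices $x$ with $\det x\in\UU$ such that $xX(g)x^{-1}=X(\gamma(g))$ for all $g\in K$ and some $\gamma\in\cent_{\Aut(K)}(P)$. On this group,
\[
\tr(x)\tr(x')\equiv\tr(xx')\qquad\text{and}\qquad\tr(x)\not\equiv0.
\]
\end{lemma}

\begin{proof}
The matrices $x$ and $x'$ commute with $X(P)$. The sum of the $X(g)xX(g)^{-1}$ over $gP\in K/P$ is a scalar by Schur's lemma, so
\[
|K:P|\tr(x)\tr(x')=\theta(1)\sum_{gP\in K/P}\tr\big(X(g)xX(g)^{-1}x'\big).
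\]
The summands are traces of matrices of finite order, and they are constant on the $P$-orbits on $K/P$. The fixed cosets are those in $PC/P$. Choosing their representatives in $C$, we obtain
\begin{equation}\label{eq:trace}
\tr(x)\tr(x')\equiv\sum_{gP\in PC/P}\tr\big(X(g\gamma(g)^{-1})xx'\big),
\end{equation}
a sum with an odd number of terms.

First take $x=X(k)$ with $k\in C$. As $C$ is abelian, \eqref{eq:trace} becomes $\theta(k)\tr(x')\equiv\tr(X(k)x')$. In particular $\theta$ is multiplicative on $C$ modulo $\mathfrak p$. For general $x$, the character $\theta$ is $\gamma$-invariant, so $\theta(g\gamma(g)^{-1})\equiv\theta(g)\theta(g^{-1})\equiv1$ for $g\in C$. Hence every term in \eqref{eq:trace} is congruent to $\tr(xx')$. Finally, $\tr(x)\tr(x^{-1})\equiv\theta(1)\equiv1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
By Lemma \ref{lem:retract} and Proposition \ref{prop:2part}, it suffices to find a $2'$-retraction of $E$.

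(a) Apply Lemma \ref{lem:transfer} to $\UU\leq E$.

(b) The element $b:=(1,\sigma_0)$ is central in $\cA$ and acts trivially on $E/\UU$. So $e\mapsto(e^{-1}e^b)_{2'}$ is an $\cA$-equivariant homomorphism. It sends $\zeta\in\UU$ to $\zeta_{2'}$, because $\sigma_0$ squares $\zeta_{2'}$.

(c) Reduction modulo $\mathfrak p$ identifies $\UU_{2'}$ with the multiplicative group of the residue field, compatibly with $\galh$. Let $\cT_1$ be the group of triples with $\gamma\in\cent_\Gamma(P)$. By Lemma \ref{lem:trace} for $G$ and $M$, the map
\[
(\gamma,x,y)\longmapsto\tr(y)/\tr(x)\bmod\mathfrak p
\]
is a homomorphism $\cT_1\to\UU_{2'}$, and it commutes with $(\Gamma\times\galh)_\chi$. It is trivial on the inner triples in $\cT_1$, since $\chi\equiv\psi$ on $\cent_G(P)$. As $\cA=\overline M(\Gamma\times\galh)_\chi$, we obtain a $2'$-retraction of the image of $\cT_1$ in $E$. The index of this image divides $|\Gamma:\cent_\Gamma(P)|$, so Lemma \ref{lem:transfer} applies.
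\end{proof}

\subsection{Conclusion}\label{sec:end}

\begin{lemma}\label{lem:hypc}
In Case {\rm II}, every pair $(\chi,\Omega(\chi))$ in \eqref{eq:Omega} satisfies hypothesis {\rm(c)} of Theorem \ref{thm:criterion}.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:cent} and \eqref{eq:Kon}, the group $\cent_G(P)=\zent(\bL)^F$ is abelian and $N=P\cent_G(P)$. So $\Gamma/\cent_\Gamma(P)$ is a $2$-group provided that the image of $\cent_\Gamma(P)$ in $\Out(G)$ contains the diagonal and the field automorphisms of odd order. The centre of $[\bL,\bL]$ is a $2$-group, so the odd part of $\zent(\bG)$ lies in $\zent(\bL)^\circ$. By Lang's theorem, each outer diagonal automorphism of odd order is therefore induced by an element of $\zent(\bL)^\circ$, which centralizes $P$. The fixed points of a field automorphism of odd order have odd index in $G$, by the order formula. So such an automorphism centralizes a conjugate of $P$, as required.

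Now let $\chi=\pm R_\bK^\bG(\wt\lambda\upsilon)$ with $\bK=\bK_\lambda$, and let $k\in\cent_G(P)$. Then $k$ is semisimple. The value at $k$ of a character induced from $K$ is a sum over $G/K$ whose terms are constant on $P$-orbits. Since $N\leq K$, the only coset fixed by $P$ is $K$. Hence (L4) gives
\[
\chi(k)\equiv\Ind_K^G(\St_K\cdot\wt\lambda\upsilon)(k)\equiv\lambda(k)\upsilon(k).
\]
The number $\upsilon(k)$ is $\sigma_0$-invariant by Lemma \ref{lem:unip}, so its residue lies in $\F_2$. The residue is nonzero by Lemma \ref{lem:trace}. Thus $\chi(k)\equiv\lambda(k)$. The same reasoning applied to $f_\bK(\upsilon)$ gives $\Omega(\chi)(k)\equiv\lambda(k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Condition \ref{cond} holds by Propositions \ref{prop:spor}, \ref{prop:caseI} and \ref{prop:caseII}. The groups in parts (1) and (2) have outer automorphism groups of order dividing $8$, so the extension condition follows from Theorem \ref{thm:criterion}(a). In Case I it follows from Theorem \ref{thm:criterion}(b) and Proposition \ref{prop:rational}. In Case II it follows from Theorem \ref{thm:criterion}(c) and Lemma \ref{lem:hypc}.
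\end{proof}

\end{document}
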